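# Three-body recombination at finite temperature: exact solution by thermodynamic Bethe ansatz equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the zero-range theory, the finite-temperature three-body loss rate at negative scattering length $a$ is governed by one universal function, the reflection amplitude $s_{11}(ka)$. Away from the unitary and zero-energy limits, this function has so far been obtained numerically. We determine it exactly at all energies, for three identical bosons and for two noninteracting bosons colliding with a third atom of arbitrary mass. The amplitude is an explicit functional of the solution of a pair of thermodynamic Bethe ansatz equations, whose only input is the elementary function that defines the Efimov exponent. We prove that this solution exists and is unique at every energy and mass ratio. We also give it as a series whose convergence ratio does not depend on the energy.

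## I. INTRODUCTION

Efimov trimers in ultracold gases are usually located through maxima of the three-body loss rate. For excited trimers these maxima are shifted and flattened by thermal motion, so their analysis requires the loss rate at finite temperature. Building on Efimov's radial law [1,2], Rem *et al.* [3] obtained this rate for three identical bosons (case BBB). Petrov and Werner [4] extended it to two bosons B and an atom A. Their formulas have been used to analyze experiments on Cs and on Li-Cs mixtures [5,6].

In these formulas all the three-body dynamics is contained in a function $s_{11}$ of the collision momentum $k$ and the scattering lengths. Analytic information on $s_{11}$ is confined to the two ends of the energy range. Near unitarity it is known to first order in $1/ka$ [4,7]. At zero energy the problem is solvable when there is a single scattering length [8–10], and a formal expansion around this point has recently been worked out for three bosons [11]. In between, $s_{11}$ is extracted from numerical solutions of the Skorniakov and Ter-Martirosian (STM) equation [2–4,12].

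In this article we solve the problem with one scattering length at all energies. We show that it reduces to thermodynamic Bethe ansatz (TBA) equations of a type first met in two-dimensional field theory [13–15]. The result covers the case BBB and, for any mass ratio, the ABB system without BB interaction (case *i* of Ref. [4]). For the ABB system with two finite scattering lengths (case *ii*) we obtain only an inequality.

Section II states the solution and its limits, and Sec. III derives it. Section IV gives two convergent ways of evaluating it. Appendix A establishes the estimate on which the derivation rests, and Appendix B contains a flux identity.

## II. MAIN RESULTS

We use the conventions of Ref. [4]. Thus $m=2m_{\rm A}m_{\rm B}/(m_{\rm A}+m_{\rm B})$, $\sin\phi=m_{\rm B}/(m_{\rm A}+m_{\rm B})$, and the collision energy is $\hbar^2k^2/m$. The scattering length $a$ is negative, and we set
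$$y=\frac{1}{k|a|}.$$
Define
$$D(s)=1-\nu\lambda(s,\phi),\qquad \lambda(s,\phi)=\frac{2\sinh(\phi s)}{s\cosh(\pi s/2)\sin2\phi},\tag{1}$$
with $\nu=1$ in case *i*, and $\nu=2$, $\phi=\pi/6$ in the case BBB. The Efimov exponent $s_0$ is the positive zero of $D$.

For a nondegenerate gas with three-body parameter $R_0$ and inelasticity parameter $\eta$, the event rate constant is [4]
$$K=\frac{64\pi^2\hbar^7\cos^3\!\phi}{m^4(k_BT)^3}\,(1-e^{-4\eta})\int_0^\infty\frac{(1-|s_{11}|^2)\,e^{-\hbar^2k^2/mk_BT}}{|1+(kR_0)^{-2is_0}e^{-2\eta}s_{11}|^2}\,k\,dk .\tag{2}$$
At unitarity $s_{11}$ equals
$$s_{11}^\infty=-e^{-\pi s_0+2i[s_0\ln2+\arg\Gamma(1+is_0)]}.\tag{3}$$
For $m_{\rm B}/m_{\rm A}\gtrsim40$, higher partial waves become Efimovian and add further terms to $K$. Our results concern zero total angular momentum and hold for every mass ratio.

Integrals without limits run over the real axis. We write
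$$\hat Pf(s)=\int\frac{f(s')\,ds'}{\cosh\pi(s-s')},\qquad W(s)=\frac{\sinh2\pi s_0}{\cosh2\pi s+\cosh2\pi s_0},\tag{4}$$
and note that $\hat P1=1$ and $\int W\,ds=2s_0$.

### A. Reflection amplitude at arbitrary energy

Consider the TBA equations for two real functions $h(s)$ and $g(s)$,
$$\boxed{\;h=\hat Pg,\qquad \ln g=\hat P\,\ln\frac{y\sqrt{1-h^2(s)}}{|D(s+i/2)|}\;}\tag{5}$$

*For every mass ratio and every $y>0$, Eqs. (5) have exactly one continuous solution with $\sup|h|<1$. This solution is even and positive. The reflection amplitude is*
$$\boxed{\;s_{11}=s_{11}^\infty\,\frac{1+H\tau}{1-H^*\tau},\qquad \tau=\tanh\frac{\pi s_0-i\Theta}{2}\;}\tag{6}$$
*where*
$$H=g(s_0)+i\,{\rm p.v.}\!\int\frac{g(s)\,ds}{\sinh\pi(s-s_0)},\qquad \Theta=\int W(s)\,{\rm artanh}\,h(s)\,ds.\tag{7}$$

Equations (2) and (5)–(7) give the loss rate at any temperature. They involve no cutoff and no matching at large momenta. The amplitude for $a>0$ follows from the relation $s_{11}(-ka)=e^{-2\pi s_0}/s_{11}^*(ka)$ of Ref. [4].

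An equivalent form of the second of Eqs. (5) is
$$g=yU\exp\left[\tfrac12\hat P\ln(1-h^2)\right],\qquad U(s)=\frac{1}{D(s)}\,\frac{\cosh\pi s-\cosh\pi s_0}{\cosh\pi s+\cosh\pi s_0}.\tag{8}$$
The function $U$ is smooth and positive on the real axis, and tends to 1 at infinity.

### B. High temperatures

Equation (8) gives $0<g<yU$. It follows that $g=yU+O(y^3)$ and $h=y\hat PU+O(y^3)$, uniformly in $s$ and together with their first derivatives. Inserting these into Eq. (6), we find
$$\ln\frac{s_{11}}{s_{11}^\infty}=\frac{\alpha_1}{k|a|}-\frac{i\alpha_2}{(ka)^2}+O(|ka|^{-3}),\tag{9}$$
with
$$\alpha_1=2U(s_0)\tanh\frac{\pi s_0}{2}=\frac{\pi\tanh(\pi s_0)\tanh(\pi s_0/2)}{D'(s_0)},$$
$$\alpha_2=U(s_0)\left[\frac{\int W\,\hat PU\,ds}{\cosh^2(\pi s_0/2)}+2\tanh^2\!\frac{\pi s_0}{2}\;{\rm p.v.}\!\int\frac{U(s)\,ds}{\sinh\pi(s-s_0)}\right].$$

The first coefficient provides a check. In Ref. [4] it was derived from the contact of an Efimov trimer, in the form $16\pi^3\tanh(\pi s_0)\sinh^2(\pi s_0/2)\,\mathcal C_{\rm AB}^2$. In case *i* the normalization condition given there simplifies to $\mathcal C_{\rm AB}^{-2}=8\pi^2\sinh(\pi s_0)D'(s_0)$, so the two expressions coincide.

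### C. Low temperatures

The opposite limit gives a second check. We treat it formally, and nothing below depends on it.

For $y\to\infty$, Eqs. (5) are solved by $g\simeq1$ and $1-h^2\simeq|D(s+i/2)|^2/y^2$. Then $H\simeq1$ and
$$\Theta\simeq2s_0\ln2y-J,\qquad J=\int W(s)\ln|D(s+i/2)|\,ds .$$
Equation (6) becomes $s_{11}\simeq-(k|a|)^{2is_0}e^{2i\arg\Gamma(1+is_0)+iJ}$. Up to powers of $e^{\pi/s_0}$, the loss resonances of Eq. (2) therefore lie at
$$a_-=-R_0\exp\left[-\frac{\arg\Gamma(1+is_0)+J/2}{s_0}\right].\tag{10}$$

A coarse trapezoidal sum, done by hand, gives $J\approx0.57$ for three bosons and $J\approx1.08$ for $^6$Li-$^{87}$Rb-$^{87}$Rb. Hence $a_-/R_0\approx-1.02$ and $-5.2$, respectively. The values reported in Ref. [4] are $-1.017$ and $-5.233$.

### D. An upper bound on the loss

In all three cases (BBB, *i* and *ii*), finite negative scattering lengths imply
$$|s_{11}|>e^{-\pi s_0}\tag{11}$$
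at every energy, as shown in Appendix B.

Averaging over one period of $\ln R_0$ replaces the denominator in Eq. (2) by $1-e^{-4\eta}|s_{11}|^2$. The resulting integrand decreases with $|s_{11}|$. At any temperature, the averaged rate is thus largest at unitarity:
$$\langle K\rangle_{R_0}\le\frac{32\pi^2\hbar^5\cos^3\!\phi}{m^3(k_BT)^2}\;\frac{(1-e^{-4\eta})(1-e^{-2\pi s_0})}{1-e^{-4\eta-2\pi s_0}} .\tag{12}$$

## III. DERIVATION OF THE REFLECTION AMPLITUDE

For an analytic function $F$ we write $\bar F(s)=[F(s^*)]^*$. We use two elementary facts about functions $F$ that are analytic in the strip $|{\rm Im}\,s|<1/2$ and continuous up to its edges. In both, $f$ is bounded on the real axis and has a bounded derivative.

(a) If $F$ is bounded and $F(s+i/2)+F(s-i/2)=2f(s)$, then $F=\hat Pf$.

(b) If $F$ grows at most linearly and $F(s+i/2)-F(s-i/2)=2if(s)$, then
$$F(s)=F(0)+\int[\tanh\pi(s-s')+\tanh\pi s']\,f(s')\,ds'.$$

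In each case the stated integral solves the equation, by the Sokhotski–Plemelj formula. The difference of two solutions extends to an entire function of period $2i$ and at most linear growth, which must be constant. In case (a) the constant is zero.

### A. STM equation in the rapidity variable

Our starting point is the characterization of $s_{11}$ in Sec. IV of Ref. [4]. After complex scaling, the STM equation reads
$$\left(\sqrt{p^2+1}+iy\right)f(p)=\frac{\nu}{\pi\sin2\phi}\int_0^\infty dp'\,f(p')\,\frac{p'}{p}\ln\frac{p^2+p'^2+2pp'\sin\phi+\cos^2\!\phi}{p^2+p'^2-2pp'\sin\phi+\cos^2\!\phi},\tag{13}$$
and its solution behaves at large $p$ as
$$f(p)\propto p^{-2-is_0}+s_{11}\,e^{\pi s_0}\,\frac{\Gamma(1-is_0)}{\Gamma(1+is_0)}\,p^{-2+is_0}.\tag{14}$$

Following Minlos and Faddeev [16], we set $p=\sinh x$. We define $u(x)=p\sqrt{p^2+1}\,f(p)$ and extend it as an odd function. The argument of the logarithm factorizes, because
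$$p^2+p'^2\pm2pp'\sin\phi+\cos^2\!\phi=[\cosh(x-x')\pm\sin\phi]\,[\cosh(x+x')\mp\sin\phi].$$
Equation (13) becomes
$$u(x)-\int\Lambda(x-x')u(x')\,dx'=-\frac{iy\,u(x)}{\cosh x},\qquad \Lambda(x)=\frac{\nu}{\pi\sin2\phi}\ln\frac{\cosh x+\sin\phi}{\cosh x-\sin\phi}.\tag{15}$$
The Fourier transform of $\Lambda$ is $1-D(s)$. By Eq. (3), the condition (14) turns into
$$u(x)\underset{x\to+\infty}{\propto}e^{-is_0x}-\frac{s_{11}}{s_{11}^\infty}\,e^{is_0x}.\tag{16}$$

Appendix B shows that a bounded odd solution of Eq. (15) that is asymptotic to a combination of $e^{\pm is_0x}$ is unique up to a factor. It therefore suffices to construct one.

### B. Removal of the Efimov zeros

In Fourier space, multiplication by $\cosh x$ shifts $s$ by $\pm i$. Equation (15) thus becomes a difference equation with coefficient $1/D(s)$, which is singular at $s=\pm s_0$. We remove these singularities with a periodic factor. This leads to the Baxter-type equation
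$$Q(s+i)-Q(s-i)=2y\,U(s)\,Q(s),\tag{17}$$
with $U$ defined in Eq. (8).

By Appendix A, $U$ is even, analytic and free of zeros for $|{\rm Im}\,s|<1$. In every narrower strip it tends to 1 exponentially and $\ln U$ is bounded. We call a solution of Eq. (17) *regular* if it is nonzero, analytic for $|{\rm Im}\,s|<2$, and bounded in every narrower strip.

*A regular solution exists.* Let $\sinh\beta=y$ and
$$R(s)=\frac{e^{-i\beta s}\cosh\pi s-e^{i\beta s}}{4i\cosh\beta\,\sinh\pi s}.$$
This function is analytic for $|{\rm Im}\,s|<1$ and bounded in narrower strips. Its poles at $\pm i$ both have residue $1/2\pi i$, and
$$R(s+i-i0)-R(s-i+i0)-2yR(s)=\delta(s).$$
Consider, on bounded continuous functions, the equation
$$Q(s)=\kappa\,e^{-i\beta s}+2y\int R(s-s')\,[U(s')-1]\,Q(s')\,ds'.\tag{18}$$
The integral operator is compact, because $R$ is bounded and uniformly continuous and $U-1$ is integrable. By the Fredholm alternative, there is a nonzero solution either for $\kappa=0$ or for $\kappa=1$.

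Equation (18) continues this solution to $|{\rm Im}\,s|<1$. Shifting the contour of integration then continues it to $|{\rm Im}\,s|<2$, with bounds in narrower strips. The identity for $R$ gives Eq. (17).

*A regular solution solves the STM equation.* Define
$$F(s)=e^{\pi s/2}Q(s)-e^{-\pi s/2}Q(-s),\qquad w(s)=\frac{F(s)}{\cosh\pi s+\cosh\pi s_0},$$
$$u(x)=\cosh x\int e^{isx}\,w(s)\,ds.\tag{19}$$
The function $w$ is odd and decays as $e^{-\pi|{\rm Re}\,s|/2}$. Its only possible poles in $|{\rm Im}\,s|<2$ are at $\pm s_0+i$ and $\pm s_0-i$. Equation (17) gives $F(s+i)+F(s-i)=2iyUF(s)$, and hence
$$\tfrac12D(s)\,[w(s+i)+w(s-i)]=-iy\,w(s).\tag{20}$$

Absorbing the factors $e^{\pm x}$ of $\cosh x$ into shifts of the contour, we have
$$u(x)=\tfrac12\int_{\mathbb R-i0}e^{isx}w(s+i)\,ds+\tfrac12\int_{\mathbb R+i0}e^{isx}w(s-i)\,ds .$$
The operator on the left of Eq. (15) multiplies both integrands by $D(s)$, which cancels the poles at $\pm s_0$. Both contours can then be moved to the real axis, and Eq. (20) yields Eq. (15).

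For $x\to+\infty$ we move the contour in Eq. (19) above the poles at $\pm s_0+i$. This gives
$$u(x)\simeq\frac{i}{\sinh\pi s_0}\left[F(-s_0+i)\,e^{-is_0x}-F(s_0+i)\,e^{is_0x}\right].$$
We check in Sec. III D that $F(s_0+i)\ne0$, so $u$ is not identically zero. Comparison with Eq. (16) gives
$$\frac{s_{11}}{s_{11}^\infty}=\frac{F(s_0+i)}{F(-s_0+i)}=\frac{e^{\pi s_0/2}Q(s_0+i)+e^{-\pi s_0/2}Q(-s_0-i)}{e^{-\pi s_0/2}Q(-s_0+i)+e^{\pi s_0/2}Q(s_0-i)}.\tag{21}$$

### C. Absence of zeros

To obtain TBA equations we must take the logarithm of $Q$ in the strip $|{\rm Im}\,s|\le1/2$. The following criterion justifies this at all energies.

*Let $q\not\equiv0$ be analytic and bounded in a strip wider than $|{\rm Im}\,s|\le1$. Suppose that on the real axis $q(s+i)-q(s-i)=2yV(s)q(s)$, where $y>0$, $V$ and $V'$ are bounded, and*
$$|{\rm Im}\,V|<2\sqrt2\;{\rm Re}\,V .\tag{22}$$
*Then $q$ has no zeros with $1/6\le{\rm Im}\,s\le5/6$.*

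To prove this, introduce
$$N_\pm(s)=q(s\pm i/2)\,\bar q(s\mp i/2)\equiv n(s)\pm h(s).\tag{23}$$
On the real axis $N_\pm=|q(s\pm i/2)|^2\ge0$. The equation for $q$ and its complex conjugate give
$$N_+(s+i/2)-N_-(s-i/2)=2yV|q|^2,\qquad N_+(s-i/2)-N_-(s+i/2)=2yV^*|q|^2 .$$
Taking the sum and the difference, and using (a) and (b), we find
$$h=y\,\hat P\big(|q|^2\,{\rm Re}\,V\big),\qquad n(s)=n(0)+y\int[\tanh\pi(s-s')+\tanh\pi s']\,|q|^2\,{\rm Im}\,V\,ds'.\tag{24}$$

Suppose that $q(s_1+i/2+i\epsilon)=0$, with $s_1$ real and $|\epsilon|\le1/3$. Then $N_+(s_1+i\epsilon)=0$, and therefore
$${\rm Re}\,N_+(s_1+i\epsilon)-N_-(s_1)\le0 .\tag{25}$$

We now evaluate the left side from Eqs. (24). Put $S=\sinh\pi(s_1-s')$, $C=\cosh\pi(s_1-s')$ and $\gamma=\cos\pi\epsilon\ge1/2$. At the point $s_1+i\epsilon$, the real parts of the kernels $1/\cosh$ and $\tanh$ are $C\gamma/(S^2+\gamma^2)$ and $SC/(S^2+\gamma^2)$. The left side of Eq. (25) thus equals
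$$y(1+\gamma)\int\frac{(S^2+\gamma)\,{\rm Re}\,V+(1-\gamma)\,S\,{\rm Im}\,V}{C\,(S^2+\gamma^2)}\,|q(s')|^2\,ds'.$$
Since $S^2+\gamma\ge\sqrt2|S|\ge2\sqrt2(1-\gamma)|S|$, condition (22) makes the numerator strictly positive. This contradicts Eq. (25) and proves the criterion.

We apply the criterion to a regular solution $Q$ twice.

- With $q=Q$ and $V=U>0$, it excludes zeros for $1/6\le{\rm Im}\,s\le5/6$.
- With $q(s)=Q(s-2i/3)$ and $V(s)=U(s-2i/3)$, it excludes zeros for $-1/2\le{\rm Im}\,s\le1/6$. Appendix A proves that this $V$ obeys Eq. (22) for every mass ratio.

Hence no regular solution vanishes anywhere in $|{\rm Im}\,s|\le1/2$. Three consequences follow.

First, $Q$ is unique up to a factor, since two independent regular solutions would have a combination vanishing at $s=0$. The function $\bar Q(-s)$ is also a regular solution. Choosing $Q(0)>0$, we get
$$Q(-s)=\bar Q(s).\tag{26}$$

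Second, for $q=Q$ the function $n$ in Eq. (24) is a positive constant, which we normalize to 1. Then
$$Q(s\pm i/2)\,\bar Q(s\mp i/2)=1\pm h(s),\qquad h=\hat Pg,\qquad g\equiv yU|Q|^2 .\tag{27}$$
The functions $h$ and $g$ are positive, and they are even by Eq. (26).

Third, $|Q|$ has a positive lower bound in $|{\rm Im}\,s|\le1/2$. Otherwise $Q(s_j)\to0$ along a sequence in this strip with $|{\rm Re}\,s_j|\to\infty$. By Montel's theorem, a subsequence of the translates $Q(s+{\rm Re}\,s_j)$ would converge to a solution of Eq. (17) with $U\equiv1$. This limit still has $n=1$, so it is regular. It would also have a zero in the strip, which the criterion forbids. In particular, $\sup h<1$.

### D. Nonlinear equations

We can now write $\ln Q=\tfrac12\ln(Q\bar Q)+i\psi$ in $|{\rm Im}\,s|\le1/2$, with $\psi$ analytic, real on the real axis, and $\psi(0)=0$. Both $\ln|Q|$ and $Q'/Q$ are bounded there. Hence $\ln(Q\bar Q)$ is bounded and $\psi$ grows at most linearly. The sum and the difference of the logarithms of Eqs. (27) give
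$$\ln(Q\bar Q)(s+i/2)+\ln(Q\bar Q)(s-i/2)=\ln(1-h^2),$$
$$\psi(s+i/2)-\psi(s-i/2)=-i\,{\rm artanh}\,h .$$
By (a) and (b),
$$\ln(Q\bar Q)=\tfrac12\hat P\ln(1-h^2),\qquad \psi(s)=-\tfrac12\int[\tanh\pi(s-s')+\tanh\pi s']\,{\rm artanh}\,h(s')\,ds'.\tag{28}$$

The first of these relations is Eq. (8). Applying (a) to $\ln U$ gives $\ln U=\hat P\ln|U(s+i/2)|$. The periodic factor in $U$ has modulus 1 on the line ${\rm Im}\,s=1/2$, so $|U(s+i/2)|=1/|D(s+i/2)|$. This proves that $h$ and $g$ solve Eqs. (5).

*The formula for $s_{11}$.* Since $h$ is even, the second of Eqs. (28) gives $\psi(s_0)=-\Theta/2$. The Sokhotski–Plemelj formula applied to $h=\hat Pg$ gives $h(s_0+i/2)=H$. Equation (27) at $s=s_0+i/2$, combined with Eq. (26), then yields
$$Q(s_0+i)=[Q(-s_0+i)]^*=\frac{(1+H)\,e^{-i\Theta/2}}{|Q(s_0)|},\qquad Q(-s_0-i)=[Q(s_0-i)]^*=\frac{(1-H)\,e^{i\Theta/2}}{|Q(s_0)|}.$$
Because ${\rm Re}\,H=g(s_0)>0$, we have $|1+H|>|1-H|$. Thus $F(s_0+i)\neq0$, as claimed in Sec. III B.

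With $Z=(\pi s_0-i\Theta)/2$, Eq. (21) becomes
$$\frac{s_{11}}{s_{11}^\infty}=\frac{\cosh Z+H\sinh Z}{\cosh Z-H^*\sinh Z},$$
which is Eq. (6).

*Uniqueness.* Take any continuous solution of Eqs. (5) with $\sup|h|<1$. Then $g$ is bounded, and $h$ is smooth with bounded derivatives. Define $Q$ in $|{\rm Im}\,s|\le1/2$ by Eqs. (28). It is bounded, stays away from zero, and satisfies Eqs. (27) on the real axis.

The function $g=yUQ\bar Q$ is analytic and bounded in this strip, so $h=\hat Pg$ extends to $|{\rm Im}\,s|<1$. The relations
$$Q(s\pm i/2)=\frac{1\pm h(s)}{\bar Q(s\mp i/2)}$$
then continue $Q$ to $|{\rm Im}\,s|<3/2$, with bounds in narrower strips. They also give
$$[Q(s+i)-Q(s-i)]\,\bar Q(s)=h(s+i/2)+h(s-i/2)=2yU\,Q(s)\bar Q(s).$$
This is Eq. (17), which in turn continues $Q$ to $|{\rm Im}\,s|<2$. So $Q$ is the normalized regular solution, and $h$ and $g$ are the functions found above. This completes the proof of the statement of Sec. II A.

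### E. Relation with previous work

The reduction of the finite-energy problem to a three-term recurrence is due to Macek, Ovchinnikov and Gasaneo [8]. Their closed-form results concern zero energy, where the recurrence has only two terms. The zero-energy solution of Ref. [9] uses a periodic factor to handle the Efimov poles, as we do in Eq. (19). Pen'kov and Sandhas [17] used the rapidity variable to obtain an infinite system of differential equations, which they solved numerically.

Equations of the form (5), with $1+h^2$ in place of $1-h^2$, were introduced by Cecotti, Fendley, Intriligator and Vafa [13]. Zamolodchikov [14] conjectured that they are solved by the resolvent of a $1/\cosh$ kernel with an arbitrary positive weight. Tracy and Widom [15] proved this for real coupling small enough that the Neumann series converges. The bilinear identity (27) and the resolvent formula (30) below are adapted from their work.

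Their theorem does not apply to the three-body problem as it stands. The weight $1/D$ is singular and changes sign, the coupling is imaginary, and its modulus $y$ is unbounded. At imaginary coupling $1-h^2$ could vanish, and zeros of $Q$ could then enter the strip. The new steps here are the mapping onto the positive weight $U$, the formula (6), and the proof in Sec. III C and Appendix A that such zeros never occur.

## IV. CALCULATION OF THE FUNCTIONS $h$ AND $g$

Let $U_-$ and $U_+$ be the infimum and supremum of $U$ on the real axis. They are finite and positive, and depend only on $\phi$ and $\nu$.

For $k|a|>\sqrt2\,U_+$, Eqs. (5) can simply be iterated from $h=0$. Indeed, the map
$$h\mapsto y\hat P\left\{U\exp\left[\tfrac12\hat P\ln(1-h^2)\right]\right\}$$
preserves the set $0\le h\le yU_+$. Its Lipschitz constant in the supremum norm is at most $y^2U_+^2/(1-y^2U_+^2)<1$. Each iteration gains two orders in $1/ka$.

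For arbitrary $ka$ there is an explicit series. Put
$$U_0=\frac{U_++U_-}{2},\qquad \rho=\frac{U_+-U_-}{U_++U_-}<1,\qquad \sinh\beta_0=yU_0,\qquad G_0(s)=\frac{\sinh[(\pi/2-i\beta_0)s]}{\cosh\beta_0\,\sinh\pi s}.$$
Then
$$g(s)=2yU(s)\,{\rm Re}\sum_{j=0}^\infty(iy)^j\!\int ds_1\cdots ds_j\;G_0(s-s_1)\,[U_0-U(s_1)]\,G_0(s_1-s_2)\cdots[U_0-U(s_j)]\,G_0(s_j-s),\tag{29}$$
where the $j=0$ term is $G_0(0)$.

To derive Eq. (29), let $\hat C=\cosh(i\,d/ds)$. This is a self-adjoint operator with $\hat C\ge1$, which acts as $\hat Cf(s)=[f(s+i)+f(s-i)]/2$. The operator $\hat C+iyU$ is therefore invertible on $L^2$. The kernel of its inverse is
$$G(s,s')=\frac{e^{\pi(s-s')/2}\,Q(s)\bar Q(s')-e^{-\pi(s-s')/2}\,\bar Q(s)Q(s')}{2\sinh\pi(s-s')}.\tag{30}$$
Indeed, this function is square integrable in $s$, and by Eq. (17) it solves the homogeneous equation for $s\neq s'$. By Eq. (27), its poles at $s=s'\pm i$ have residues $\mp i/\pi$, which produce $\delta(s-s')$.

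On the diagonal, ${\rm Re}\,G(s,s)=|Q(s)|^2/2$, so $g=2yU\,{\rm Re}\,G(s,s)$. For the constant weight $U_0$, Eq. (30) reduces to $G_0(s-s')$. Expanding $G$ in powers of $U-U_0$ gives Eq. (29).

Convergence follows from three facts:
$$\|(\hat C+iyU_0)^{-1}\|\le\frac1{yU_0},\qquad |U-U_0|\le\rho\,U_0,\qquad \int|G_0|^2ds=\frac{\beta_0}{\pi\sinh\beta_0\cosh\beta_0}.$$
For $j\geq1$ they bound the $j$th term of the sum by $\beta_0\rho^j/(\pi\cosh\beta_0)$. If $g_M$ denotes Eq. (29) truncated to $j<M$, with $M\ge1$, then
$$\sup_s|g(s)-g_M(s)|\le\frac{2\beta_0}{\pi}\,\frac{1+\rho}{1-\rho}\,\rho^M .\tag{31}$$

The ratio $\rho$ is independent of the energy, and the prefactor grows only as $\ln(1/k|a|)$ near threshold. This is a bound on the absolute error in $g$. For $k|a|\ll1$ the quantities $1-h$ and $1-|s_{11}|^2$ are small, and more terms are needed to obtain them to a given relative accuracy.

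## V. SUMMARY AND OUTLOOK

We have obtained the reflection amplitude $s_{11}$ at all energies, for three identical bosons and for the ABB system without BB interaction. It is given by Eq. (6) in terms of the unique solution of the TBA equations (5), and this solution is represented by the convergent series (29). The unitary and zero-energy solutions appear as the two limits of the same equations. Through Eq. (2), this determines the zero-range loss rate at negative scattering length for any temperature, three-body parameter and inelasticity parameter.

Two questions remain open. With two finite scattering lengths, Eq. (17) becomes a matrix equation, and we have not found a nonlinear system that solves it. At negative total energy the coupling $y$ becomes imaginary, and Eqs. (5) formally turn into those of Refs. [13–15]. It would be interesting to continue them along the whole trimer branch, which would give Efimov's universal function in the same form.

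## APPENDIX A: PROPERTIES OF THE FUNCTION $U$

### 1. Integral representation

Let $c=\cosh(\pi s/2)$, $c_0=\cosh(\pi s_0/2)$ and $b_0=\sinh(\pi s_0/2)$. The function
$$\nu\lambda=\frac{\sigma\sinh\phi s}{s\,c},\qquad \sigma=\frac{2\nu}{\sin2\phi},$$
is even in $s$. For $|{\rm Im}\,s|<2$ it is therefore a function of $c$ in the plane cut along $(-\infty,-1]$. It decays as a power at infinity, and it has one pole, at $c=0$, with residue $\sigma\sin\phi$.

The upper edge of the cut corresponds to $s=t+2i$ with $t>0$, that is, to $c=-r$ with $r=\cosh(\pi t/2)$. There
$$-{\rm Im}\,(\nu\lambda)=\sigma\,\frac{t\cosh\phi t\,\sin2\phi-2\sinh\phi t\,\cos2\phi}{r\,(t^2+4)}>0 .$$
The sign is evident for $\phi\ge\pi/4$. For $\phi<\pi/4$ it follows from $2\tanh\phi t<2\phi t<t\tan2\phi$.

By Cauchy's formula, $\nu\lambda$ is thus an integral of $1/(c+r)$ against a positive measure on $r\ge0$. In particular $\lambda$ decreases for $s>0$, and $D'(s_0)>0$. Using $\nu\lambda(s_0)=1$, we obtain
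$$D=(c-c_0)\,\Sigma(c),\qquad \Sigma(c)=\int\frac{d\mu(r)}{c+r},$$
where $\mu$ is a probability measure on $r\geq0$. It has an atom at $r=0$, of weight
$$\mu_0=\frac{\sigma\sin\phi}{c_0}=\frac{s_0\sin\phi}{\sinh\phi s_0}.$$

The periodic factor in Eq. (8) equals $(c^2-c_0^2)/(c^2+b_0^2)$. Therefore
$$\frac1U=\frac{c^2+b_0^2}{c+c_0}\,\Sigma(c).\tag{A1}$$
For $|{\rm Im}\,s|<1$ we have ${\rm Re}\,c>0$ and ${\rm Re}\,\Sigma>0$. So $U$ is analytic and free of zeros there, has bounded argument, and is positive on the real axis. Its exponential approach to 1 is clear from Eqs. (1) and (8).

### 2. Bound on the phase

We show that on the lines ${\rm Im}\,s=\pm2/3$,
$$|\arg U|<\arctan2\sqrt2=1.2309\ldots,$$
which is condition (22). By symmetry it is enough to take $s=t+2i/3$ with $t\ge0$. Then $c=\xi+i\zeta$ has $\xi\ge1/2$, $\zeta\geq0$, and $\chi\equiv\arg c\in[0,\pi/3)$. By Eq. (A1),
$$\Phi\equiv\arg(1/U)=\arg(c^2+b_0^2)-\arg(c+c_0)+\arg\Sigma,\qquad-\chi\le\arg\Sigma\le0 .$$

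*An auxiliary inequality.* In the sector $0\le\arg z\le\pi/3$, the function
$$A(z)=\arg z+\arg(1+z)-\arg(1+z^2)$$
is bounded and harmonic. It vanishes on the real axis. For $z=re^{i\pi/3}$ it is the argument of $1-r+r^2+2r^3+i\sqrt3\,(1+r-r^2)$, whose real part is positive. Moreover,
$$3(1-r+r^2+2r^3)-2(1+r-r^2)=(1-3r)^2(1+2r/3)+r/3>0 .$$
By the maximum principle, throughout the sector
$$A(z)\le A_0\equiv\arctan(3\sqrt3/2)<1.204 .$$

*Lower bound.* Since $b_0<c_0$, we have $\arg(c^2+b_0^2)\ge\arg(c^2+c_0^2)$. Hence $\Phi\ge-A(c/c_0)\ge-A_0$.

*Upper bound for $s_0\ge3/2$.* We have $\arg(c^2+b_0^2)-\arg(c+b_0)=A(b_0/c^*)$. Also,
$$\arg(c+b_0)-\arg(c+c_0)\le\frac{c_0-b_0}{b_0}=\frac{2}{e^{\pi s_0}-1}<0.019 .$$
Thus $\Phi<1.223$.

*Upper bound for $s_0<3/2$.* Write
$$\Phi=\arg(c\Sigma)+E,\qquad E=\arg(c^2+b_0^2)-\chi-\arg(c+c_0).$$
The expression for $\mu_0$ decreases with both $s_0$ and $\phi$, so $\mu_0\ge(3/2)/\sinh(3\pi/4)>0.28$. For every $r\geq0$,
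$${\rm Re}\,\frac{c}{c+r}\ge0,\qquad {\rm Im}\,\frac{c}{c+r}\le\frac12\tan\frac\chi2\le\frac1{2\sqrt3}.$$
It follows that
$$\tan\arg(c\Sigma)\le\frac{1-\mu_0}{2\sqrt3\,\mu_0}<\frac34 .$$

It remains to show that $E\le\pi/6$. If $|c|\ge c_0$, then $\arg(c^2+b_0^2)\le2\chi$ and $\arg(c+c_0)\ge\chi/2$, so $E\le\chi/2\le\pi/6$.

If $|c|<c_0$, we use that $E$ is the principal argument of
$$\Xi=(c^2+b_0^2)\,c^*(c^*+c_0)=|c|^2(|c|^2+c_0c)+b_0^2\,(c^{*2}+c_0c^*).$$
The last bracket has real part at least $|c|(c_0-|c|)/2>0$. Together with $c_0\geq1$ and $\xi\ge1/2$, this gives
$${\rm Re}\,\Xi\ge|c|^2(|c|^2+\xi)\ge|c|^2(\zeta^2+3/4)\ge\sqrt3\,\zeta|c|^2 .$$
Next, $b_0^2=c_0^2-1$ and $|c|<c_0$ imply $|c|^2-b_0^2\le|c|^2/c_0^2$. Therefore
$${\rm Im}\,\Xi\le\zeta c_0\,(|c|^2-b_0^2)\le\zeta|c|^2 .$$
Again $E\le\pi/6$. Altogether, $\Phi<\arctan(3/4)+\pi/6<1.168$, which completes the proof.

## APPENDIX B: FLUX IDENTITY

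Let $u$ be a bounded odd solution of Eq. (15) with $u\simeq A_+e^{is_0x}+A_-e^{-is_0x}$ for $x\to+\infty$. Multiply Eq. (15) by $u^*$, integrate over $|x|<L$, and take the imaginary part. Since $\Lambda$ is real and even,
$$y\int_{-L}^{L}\frac{|u|^2\,dx}{\cosh x}={\rm Im}\int_{|x|<L}dx\int_{|x'|>L}dx'\;u^*(x)\,\Lambda(x-x')\,u(x').$$

The kernel decays exponentially, so for $L\to\infty$ only the neighborhoods of $\pm L$ contribute, and they contribute equally. Near $+L$,
$${\rm Im}\,[u^*(x)u(x')]\simeq(|A_+|^2-|A_-|^2)\sin s_0(x'-x).$$
Using $2\int_0^\infty t\,\Lambda(t)\sin(s_0t)\,dt=D'(s_0)$, we obtain
$$y\int\frac{|u|^2\,dx}{\cosh x}=D'(s_0)\,\big(|A_+|^2-|A_-|^2\big).\tag{B1}$$

Every nonzero solution therefore has $|A_+|>|A_-|$. Two independent solutions would have a combination with $A_+=0$, so the solution is unique up to a factor. By Eq. (16), $|s_{11}|>|s_{11}^\infty|$, which is Eq. (11).

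In case *ii*, the coupled STM equations of Ref. [4] take the form (15) for the vector $(u_{\rm AB},u_{\rm BB}/\sqrt2)$. The kernel is a real symmetric matrix, and $y$ is replaced by the positive diagonal matrix with entries $1/k|a_{\rm AB}|$ and $2\sin\theta/k|a_{\rm BB}|$, where $\theta=\pi/4-\phi/2$. The same calculation gives Eq. (B1), with $D'(s_0)$ replaced by
$$-C_{\rm AB}^2\,\partial_s\lambda(s_0,\phi)-2C_{\rm AB}C_{\rm BB}\,\partial_s\lambda(s_0,\theta).$$
Here $C_{\rm AB}$ and $C_{\rm BB}=2\lambda(s_0,\theta)C_{\rm AB}$ are the real asymptotic amplitudes of Ref. [4], and $s_0$ is the exponent of case *ii*. This quantity is positive by Appendix A, so Eq. (11) holds in case *ii* as well.

## References

[1] V. Efimov, Sov. J. Nucl. Phys. **29**, 546 (1979).

[2] E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, Phys. Rev. A **78**, 043605 (2008).

[3] B. S. Rem *et al.*, Phys. Rev. Lett. **110**, 163202 (2013).

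[4] D. S. Petrov and F. Werner, Phys. Rev. A **92**, 022704 (2015), arXiv:1502.04092.

[5] B. Huang, L. A. Sidorenkov, R. Grimm, and J. M. Hutson, Phys. Rev. Lett. **112**, 190401 (2014).

[6] J. Ulmanis *et al.*, arXiv:1509.05585.

[7] Y. Castin and F. Werner, Phys. Rev. A **83**, 063614 (2011).

[8] J. H. Macek, S. Ovchinnikov, and G. Gasaneo, Phys. Rev. A **72**, 032709 (2005); **73**, 032704 (2006).

[9] A. O. Gogolin, C. Mora, and R. Egger, Phys. Rev. Lett. **100**, 140404 (2008); C. Mora, A. O. Gogolin, and R. Egger, C. R. Physique **12**, 27 (2011).

[10] K. Helfrich, H.-W. Hammer, and D. S. Petrov, Phys. Rev. A **81**, 042715 (2010).

[11] Z. Wang, arXiv:2612.35019.

[12] S. B. Emmons, D. Kang, B. Acharya, and L. Platter, arXiv:1706.09458.

[13] S. Cecotti, P. Fendley, K. Intriligator, and C. Vafa, Nucl. Phys. B **386**, 405 (1992).

[14] Al. B. Zamolodchikov, Nucl. Phys. B **432**, 427 (1994).

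[15] C. A. Tracy and H. Widom, Commun. Math. Phys. **179**, 667 (1996), arXiv:solv-int/9509003.

[16] R. A. Minlos and L. D. Faddeev, Sov. Phys. JETP **14**, 1315 (1962).

[17] F. M. Pen'kov and W. Sandhas, arXiv:physics/0507031.
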